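\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rebr}{\operatorname{rebr}}
\newcommand{\imbr}{\operatorname{imbr}}
\newcommand{\dbl}{\operatorname{dbl}}

\title{Real morsifications from the shadow of the link}
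\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Project the link of a reduced real plane curve singularity orthogonally to $\R^2$. We prove that the image is, up to scale, the real locus in a disk of a deformation of the singularity. All singular points of this deformation are real ordinary multiple points, and they account for the largest possible number of hyperbolic nodes. This gives a canonical form of Portilla Cuadrado's existence theorem for real morsifications. We use it to decide, for every finite group of real symmetries, exactly when a symmetric real morsification exists. The construction also gives real morsifications of all reduced real curves on the cone $x^2+y^2+z^2=0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Canonical and symmetric morsifications}

Let $(C,0)\subset(\C^2,0)$ be a reduced real plane curve germ with $\imbr(C,0)$ conjugate pairs of nonreal branches. Put
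\[
\delta_\R=\delta(C,0)-\imbr(C,0).
\]
The fibers of a real nodal deformation of $C$ have at most $\delta_\R$ real hyperbolic nodes. The real morsifications are the deformations that reach this number and have no further singular points \cite[Lemma 2 and Remark 4]{LS}. Portilla Cuadrado recently proved that they always exist \cite[Theorem A]{PC}.

That proof descends along a resolution, choosing coordinates, translations and a smaller scale at each step. These choices need not respect the symmetries of $C$, and they depend on all the branches at once. We show that they can be avoided, apart from the final splitting of ordinary multiple points into nodes.

For small $s>0$, consider the link of $C$ and its \emph{shadow}:
\[
K_s=\{z\in C:|z|=s\},\qquad D_s=\{\re z:z\in K_s\}\subset\R^2.
\]
A predivide is a divide in which ordinary multiple points are allowed, and $\dbl$ counts a point of multiplicity $k$ as $\binom k2$ double points; see Definition~\ref{def:predivide}.

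\begin{thmA}
Let $(C,0)$ be a reduced real plane curve germ. For every small $s>0$, the shadow $D_s$ is a predivide in the disk of radius $s$, and
\[
\dbl(D_s)=\delta(C,0)-\imbr(C,0).
\]
Moreover, there are an integer $M\ge1$ and a real deformation $(C_\lambda)$ of $C$ in a Milnor ball with the following properties for small $\lambda>0$ and $s^2=\lambda^M$.
\begin{enumerate}
\item The real locus of $C_\lambda$ in the closed disk of radius $2s$ is $2D_s$.
\item The singular points of the complex curve $C_\lambda$ are the multiple points of $2D_s$. All of them are ordinary real points.
\item The curve $C_\lambda$ is determined by $C$ and $s$. Its formation commutes with unions of real germs and with the action of $O(2)$.
\end{enumerate}
\end{thmA}

In particular, $C_\lambda$ has every Euclidean symmetry of $C$. This leads to a complete solution of the equivariant existence problem. A finite group of real analytic automorphisms of $(\R^2,0)$ is orthogonal in suitable coordinates, so it suffices to consider subgroups of $O(2)$. We call a deformation \emph{$G$-invariant} if each of its fibers is.

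\begin{thmB}
Let $G\subset O(2)$ be a finite group preserving a reduced real plane curve germ $(C,0)$. Then $C$ has a $G$-invariant real morsification if and only if both of the following hold.
\begin{enumerate}
\item[(a)] If $-\id\in G$, at most two branches $B$ of $C$ satisfy $-B=\overline B$.
\item[(b)] If the mirror $L$ of a reflection $g\in G$ is a branch of $C$, then every other branch $B$ satisfies $(B\cdot L)_0=1$ and $gB=\overline B$.
\end{enumerate}
If $C$ has a $G$-invariant reduced equation $f$, then \textup{(b)} is vacuous, and under \textup{(a)} the morsification can be given by $G$-invariant functions deforming $f$.
\end{thmB}

For $G=\{\id\}$ this is the theorem of \cite{PC}, which we do not assume. Both conditions are vacuous for every group of odd order. For a single reflection we obtain real morsifications of all boundary singularities in two variables (Corollary~\ref{cor:boundary}).

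The shadow also reaches curves that are not planar.

\begin{thmC}
Let $X=\{z_1^2+z_2^2+z_3^2=0\}$, and let $f\in\R\{z_1,z_2,z_3\}$ cut out a reduced curve germ $(C,0)$ on $X$. There are $F\in\R\{z,\varepsilon\}$ and $c\in\R\{\varepsilon\}$, with $F(z,0)=f$ and $c(0)=0$, such that the following holds in a Milnor ball for small $\varepsilon>0$. The number $c(\varepsilon)$ is positive, and the curve
\[
z_1^2+z_2^2+z_3^2=c(\varepsilon),\qquad F(z,\varepsilon)=0
\]
has exactly $\delta(C,0)-\imbr(C,0)$ singular points, all real hyperbolic nodes. All critical points of $F(\cdot,\varepsilon)$ on the complex quadric are real and nondegenerate, and the saddles are exactly these nodes.
\end{thmC}

\subsection*{Historical account}

Real morsifications of germs with only real branches go back to A'Campo \cite{AC75}, who used translations and contractions, and to Gusein-Zade \cite{GZ}, who used Chebyshev polynomials. Leviant and Shustin \cite{LS} allowed nonreal branches under a nondegeneracy hypothesis. Portilla Cuadrado \cite{PC} removed it by means of the \emph{trace map} $\gamma(u)+\gamma^*(v)$ on the annulus $uv=\mathrm{const}$, where $\gamma$ and $\gamma^*$ parametrize conjugate branches.

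We take the trace map from that paper and change the annulus. The examples in \cite[Section 5]{PC} show that the original construction is sensitive to the parametrization and can produce tangencies when the two branches are tangent. Neither happens for the annulus used here.

In the opposite direction, A'Campo \cite{AC98} associated with a divide a link in $S^3$ that projects onto it. He proved that this link is fibered when the divide is connected, and Hirasawa \cite{Hi} gave a way to draw the fiber. Gibson and Ishikawa \cite{GI} and Couture \cite{Co} represented more general links, up to isotopy, by decorated plane curves. Theorem A says that the link of a real singularity needs no isotopy to project to a predivide.

Morse deformations of invariant holomorphic functions were studied by Wall \cite{Wa} and Roberts \cite{Ro}, and the case of a reflection is Arnold's theory of boundary singularities \cite{Ar}. Theorem B asks in addition that all critical points be real and that all saddles lie on one level.

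For the quivers of divides, see \cite{FPST,Ca}. We do not settle the question, raised in \cite{FPST}, of whether all morsifications of one real germ are related by triangle moves.

\subsection*{The shadow and a sketch of the proof}

The link of a branch $B$ is given by $p\cdot\overline p=s^2$, and twice its shadow consists of the points $p+\overline p$. We complexify both expressions. Thus $C_\lambda$ consists of points
\[
p+p',\qquad p\in B,\quad p'\in\overline B,\quad p\cdot p'=s^2.
\]
An estimate for the radial vector field of $C$ shows that $D_s$ is a predivide. Theorem A then follows from
\[
\delta_\R\le\dbl(D_s)\le\sum_a\delta(C_\lambda,a)\le\delta_\R.
\]
The last inequality is semicontinuity. The first is topological: the link bounds a surface lying over $D_s$ with one clasp for each double point, and no Seifert surface is simpler than the Milnor fiber.

\subsection*{Organization of the paper}

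Section~\ref{sec:conventions} fixes notation. The deformation is constructed in Section~\ref{sec:trace}, and transversality is proved in Section~\ref{sec:transverse}. Sections~\ref{sec:count}, \ref{sec:symmetric} and~\ref{sec:cone} contain the proofs of Theorems A, B and C. We end with examples in Section~\ref{sec:examples}.

\section{Conventions and notation}\label{sec:conventions}

On $\C^n$ we write $z\cdot w=\sum z_jw_j$, $\langle z,w\rangle=z\cdot\overline w$ and $|z|^2=\langle z,z\rangle$. Throughout, $(C,0)$ is a reduced curve germ invariant under conjugation. It lies either in $\C^2$ or on the cone $X\subset\C^3$. It has $\rebr(C,0)$ real branches and $\imbr(C,0)$ conjugate pairs, and $\delta(C,0)=\dim\widetilde\cO_C/\cO_C$.

We work in a sufficiently small round Milnor ball $\B$. The link $K_s$ is oriented as the boundary of $C\cap\{|z|\le s\}$. Conjugation reverses this orientation.

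A \textbf{real deformation} of a plane germ $\{f=0\}$ is a family $C_\lambda=\{F(\cdot,\lambda)=0\}\cap\B$ with $F\in\R\{x,y,\lambda\}$ and $F(\cdot,0)=f$. It is \textbf{nodal} if the fibers with small complex $\lambda\ne0$ have only nodes, and the same number of them. A real nodal deformation is a \textbf{real morsification} if, for small $\lambda>0$, the critical points of $F(\cdot,\lambda)$ are real and nondegenerate, and those on the zero level are exactly the saddles. We use two results of Leviant and Shustin.

\begin{enumerate}
\item[(LS1)] A real nodal deformation is a real morsification if and only if its fibers for small $\lambda>0$ have exactly $\delta_\R$ singular points, all real hyperbolic nodes \cite[Remark 4]{LS}; see also \cite[Section 2]{PC}.
\item[(LS2)] The normalization of such a fiber consists of a disk for each real branch and an annulus for each conjugate pair \cite[Section 1]{LS}.
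\end{enumerate}

An \textbf{ordinary real point} of multiplicity $k$ of a curve on a smooth surface is a union of $k$ smooth real branches with distinct tangents. Its delta invariant is $\binom k2$. For $k=2$ it is a real hyperbolic node.

\begin{definition}[{cf.\ \cite[Section 2]{PC}}]\label{def:predivide}
Let $J$ be a compact $1$-manifold and $P$ a disk or a sphere. An immersion $\alpha:J\to P$ is a \textbf{predivide} if:
\begin{enumerate}
\item $\alpha^{-1}(\partial P)=\partial J$, and on this set $\alpha$ is injective and transverse to $\partial P$;
\item distinct points with the same image have distinct tangent lines.
\end{enumerate}
The number of unordered pairs of distinct points with the same image is denoted by $\dbl$. We use the same words for the image of $\alpha$.
\end{definition}

The shadow is parametrized by $\re:J_s\to\R^n$, where $J_s$ is the quotient of $K_s$ by conjugation. The space $J_s$ has an interval for each real branch and a circle for each conjugate pair.

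\section{The trace map along the link}\label{sec:trace}

\subsection*{The source}

Let $B$ be a branch of multiplicity $m$, with primitive parametrization $\gamma$. Then $\gamma^*(v)=\overline{\gamma(\overline v)}$ parametrizes $\overline B$. If $B$ is real, we choose $\gamma=\gamma^*$. We have
\[
\gamma(u)\cdot\gamma^*(v)=(uv)^m h(u,v),\qquad h(0,0)>0.
\]
Put $\rho(u,v)=uv\,h(u,v)^{1/m}$, taking the root that is positive at the origin. Thus $\rho$ is the unique holomorphic $m$-th root of $\gamma(u)\cdot\gamma^*(v)$ that is nonnegative on $v=\overline u$. As a function on the product of the normalizations of $B$ and $\overline B$, it does not depend on $\gamma$.

Let $M$ be a common multiple of the multiplicities of the branches. Define
\begin{equation}\label{eq:trace}
\mathcal A_B=\{(u,v,\lambda):\rho(u,v)=\lambda^{M/m}\},
\qquad
\Phi(u,v,\lambda)=\gamma(u)+\gamma^*(v).
\end{equation}
The real structure of $\mathcal A_B$ is $(u,v,\lambda)\mapsto(\overline v,\overline u,\overline\lambda)$, and $\Phi$ is real, meaning that it commutes with the real structures. As in \cite[Section 3]{PC}, there are two cases.

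\begin{itemize}
\item For a conjugate pair $\{B,\overline B\}$ we use $\mathcal A_B$, which is identified with $\mathcal A_{\overline B}$ by exchanging $u$ and $v$. Its central fiber is the node $uv=0$. The nearby fibers are smooth annuli.
\item For a real branch, $\rho$ and $\Phi$ are symmetric in $u,v$, and we use the quotient of $\mathcal A_B$ by the exchange. The equation in \eqref{eq:trace} can be solved for $uv$ in terms of $t=u+v$ and $\lambda$. Hence the fibers are disks with coordinate $t$, and $\Phi=\gamma(t)$ on the central one.
\end{itemize}

Let $\cS$ be the disjoint union of these spaces. It is flat over the $\lambda$-disk. Its central fiber $\cS_0$ is obtained from the normalization of $C$ by forming one node for each conjugate pair. Therefore
\begin{equation}\label{eq:colength}
\dim\cO_{\cS_0}/\cO_C=\delta_\R.
\end{equation}
We take a representative of $\cS$ lying over a ball slightly larger than $\B$, and put
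\[
C_\lambda=\Phi(\cS_\lambda)\cap\B.
\]

For $\lambda>0$ and $s^2=\lambda^M$, the equation in \eqref{eq:trace} reads $\rho=s^{2/m}$. Thus the contribution of $B$ to $C_\lambda$ depends only on $B$ and $s$. Real orthogonal maps preserve sums, dot products and conjugation, so they commute with the construction. In particular, an orthogonal symmetry of $C$ acts on $\cS$, preserving $\lambda$ and the real structure, and $\Phi$ is equivariant.

\subsection*{The real fibers}

\begin{lemma}\label{lem:real}
Let $\lambda>0$ be small and $s^2=\lambda^M$. The set of real points of $\cS_\lambda$ with $|\Phi|\le2s$ is naturally $J_s$, and $\Phi$ restricts to $2\re$ on it.
\end{lemma}

\begin{proof}
The points with $v=\overline u$ correspond to the points $p=\gamma(u)$ of $K_s\cap B$, and there $\Phi=2\re p$. Other real points occur only for a real branch, when $u$ and $v$ are real and distinct. At such a point,
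\[
|\Phi|^2=4\gamma(u)\cdot\gamma(v)+|\gamma(u)-\gamma(v)|^2>4s^2.\qedhere
\]
\end{proof}

\subsection*{The upper bound}

The next lemma is a form of the classical semicontinuity of $\delta$; compare \cite[Section II.2.6]{GLS}. We allow perturbations of $\Phi$ for later use.

\begin{lemma}\label{lem:upper}
Let $\cS'\to\Delta$ be the pullback of $\cS$ by a nonzero series $\lambda(\varepsilon)\in\R\{\varepsilon\}$ with $\lambda(0)=0$. Let $\Phi':\cS'\to\C^n$ be a real holomorphic map equal to $\Phi$ on the central fiber, and put $C'_\varepsilon=\Phi'(\cS'_\varepsilon)\cap\B$. For small $\varepsilon\ne0$, the map $\Phi'$ normalizes $C'_\varepsilon$, and
\[
\sum_a\delta(C'_\varepsilon,a)\le\delta_\R.
\]
If equality holds for arbitrarily small $\varepsilon\ne0$, then it holds for all small $\varepsilon\ne0$, and the curves $C'_\varepsilon$ form a flat deformation of $C$, given by real equations.
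\end{lemma}

\begin{proof}
After shrinking $\Delta$, the map $\Psi=(\Phi',\varepsilon)$ is finite over $\B\times\Delta$. Let $\cO_Y$ be the image of $\cO_{\B\times\Delta}$ in $\Psi_*\cO_{\cS'}$, and let $\cQ$ be the cokernel. On the central fiber, $\Psi$ is an embedding away from the preimage of the origin. So we may assume that the support of $\cQ$ is finite over $\Delta$, and regard $\cQ$ as a coherent $\cO_\Delta$-module.

The fiber of $\cQ$ at $0$ has dimension $\delta_\R$, by \eqref{eq:colength}. Its fiber at a small $\varepsilon\ne0$ is
\[
\bigoplus_a\bigl(\Phi'_*\cO_{\cS'_\varepsilon}/\cO_{C'_\varepsilon}\bigr)_a,
\]
which therefore has dimension at most $\delta_\R$. In particular, $\Phi'$ is generically injective on the smooth curve $\cS'_\varepsilon$. So it is the normalization, and the dimension of this fiber is $\sum_a\delta(C'_\varepsilon,a)$.

In the case of equality, $\cQ$ is free near $0$. Then $\cO_Y/\varepsilon\cO_Y$ injects into $\Psi_*\cO_{\cS_0}$, so the central fiber of $Y$ is the reduced curve $C$. The nearby fibers are reduced for the same reason. Also $Y$ is flat, because $\cO_Y\subset\Psi_*\cO_{\cS'}$ has no torsion over $\Delta$. Hence its ideal is generated by any lifts, belonging to it, of the equations of $C$. Since $Y$ is invariant under conjugation, we can take real lifts.
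\end{proof}

\section{The shadow is a predivide}\label{sec:transverse}

For $p\in C\setminus\{0\}$ near the origin, let $\tau(p)\in T_pC$ be the vector with $\langle\tau(p),p\rangle=|p|^2$. We have $\tau(\overline p)=\overline{\tau(p)}$. The vector $i\tau(p)$ is tangent to the link, so the velocity of the shadow is $-\im\tau(p)$.

\begin{lemma}\label{lem:radial}
Let $p_j\ne q_j$ be points of $C$ with $|p_j|=|q_j|=s_j\to0$. After passing to a subsequence, the lines $\C p_j$ converge to a line $T$, and
\begin{equation}\label{eq:radial}
\tau(p_j)-\tau(q_j)=A(p_j-q_j)+o(|p_j-q_j|).
\end{equation}
Here $A$ is the identity on $T$ and multiplication by a real number $\alpha\ge1$ on the Hermitian complement of $T$. Moreover, either $A=\id$ or $|p_j-q_j|=o(s_j)$.
\end{lemma}

\begin{proof}
We omit the index $j$, and assume that each sequence stays on one branch. Let $T$ be the tangent of the branch containing $p$. Choose unitary coordinates $(x,y)\in\C\times\C^{n-1}$ with $T=\{y=0\}$. A branch tangent to $T$ is a union of sheets $y=\varphi(x)$, where $\varphi$ is a Puiseux series of order greater than one. On such a sheet,
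\begin{equation}\label{eq:tau}
\tau=\frac{\tau_0}{\nu},\qquad
\tau_0=(x,x\varphi'(x)),\qquad
\nu=1+\frac{\langle x\varphi'-\varphi,\varphi\rangle}{s^2}.
\end{equation}
In particular $\tau(p)=p+o(s)$, and likewise $\tau(q)=q+o(s)$. If $|p-q|/s$ is bounded away from zero along a subsequence, then \eqref{eq:radial} holds with $A=\id$.

Suppose that $|p-q|=o(s)$. Then both branches are tangent to $T$. Write
\[
p=(x,\varphi_1(x)),\qquad q=(x-h,\varphi_2(x-h)),\qquad h=o(|x|),
\]
where the sheet of $q$ is continued along the segment from $x-h$ to $x$. There are finitely many pairs of sheets, so we may assume that $\psi=\varphi_1-\varphi_2$ is a fixed Puiseux series. Let $\alpha$ be its order, or put $\alpha=1$ if $\psi=0$. Then $x\psi'=\alpha\psi+o(|\psi|)$. The derivatives of $\varphi_2$ and $x\varphi_2'$ tend to zero, so
\begin{align*}
p-q&=\bigl(h,\ \psi(x)+o(|h|)\bigr),\\
\tau_0(p)-\tau_0(q)&=\bigl(h,\ \alpha\psi(x)+o(|\psi(x)|)+o(|h|)\bigr).
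\end{align*}
The first line gives $|h|+|\psi(x)|=O(|p-q|)$. This proves \eqref{eq:radial} for $\tau_0$.

The two vectors in the numerator of \eqref{eq:tau} are the $y$-components of $\tau_0(p)-p$ and of $p$. Each is $o(s)$ at both points, and changes by $O(|p-q|)$ from $p$ to $q$. Hence $\nu\to1$ and $\nu(p)-\nu(q)=o(|p-q|/s)$. Since $|\tau_0|=O(s)$, division by $\nu$ preserves \eqref{eq:radial}.
\end{proof}

A point $z$ lies on the cone $X$ exactly when $\re z$ and $\im z$ are orthogonal and have the same length. So for $C\subset X$ the shadow lies on the sphere of radius $s/\sqrt2$. In this case there are no real branches and no real tangent lines.

\begin{proposition}\label{prop:predivide}
For small $s>0$, the shadow $D_s$ is a predivide in the disk of radius $s$ if $C\subset\C^2$, and in the sphere of radius $s/\sqrt2$ if $C\subset X$.
\end{proposition}

\begin{proof}
\noindent\emph{The boundary.}
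This concerns only the plane case. The points of $K_s$ over the boundary circle are its real points, and $\re$ is injective on them. Near such a point, choose an analytic coordinate $t$ on $K_s$ in which conjugation is $t\mapsto-t$. Then $\re p(t)$ is an analytic function of the coordinate $t^2$ of $J_s$, and $p'(0)$ is purely imaginary. Hence
\[
|\re p(t)|^2=s^2-|p'(0)|^2t^2+O(t^4).
\]
So the shadow is immersed and transverse to the circle at this point.

\smallskip
\noindent\emph{Immersion.}
Suppose that $\im\tau(p)=0$ along a sequence of nonreal points tending to $0$. Then $\tau(p)=\tau(\overline p)$. This contradicts Lemma~\ref{lem:radial} with $q=\overline p$, since $A$ is invertible.

\smallskip
\noindent\emph{Transversality.}
Suppose that, along a sequence $s\to0$, there are points $p=a+ib$ and $q=a+ic$ of $K_s$, with $c\ne\pm b$, such that $\im\tau(p)$ and $\im\tau(q)$ are linearly dependent. Since $|b|=|c|$, the nonzero real vectors $\eta_\pm=b\pm c$ are orthogonal. We may assume that $\eta_\pm/|\eta_\pm|$ converge to orthonormal vectors $e_\pm$.

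We have $p-q=i\eta_-$ and $p-\overline q=i\eta_+$. Apply Lemma~\ref{lem:radial} to these two pairs, and call the resulting operators $A_-$ and $A_+$. They have the same line $T$. Taking imaginary parts gives
\[
\frac{\im\tau(p)\pm\im\tau(q)}{|\eta_\pm|}\longrightarrow\re(A_\pm e_\pm).
\]
We reach a contradiction by showing that the two limits are independent.

If $A_+=\id$, one limit is $e_+$. The other has scalar product $\langle A_-e_-,e_-\rangle\ge1$ with $e_-$, so they are independent. The case $A_-=\id$ is symmetric.

Otherwise both $p-q$ and $p-\overline q$ are $o(s)$, so $T$ is a real line and we are in the plane case. In a real orthonormal basis, $A_\pm=\operatorname{diag}(1,\alpha_\pm)$ and $e_-=(\cos\theta,\sin\theta)$. Then
\[
|\det(A_-e_-,A_+e_+)|=\alpha_+\cos^2\theta+\alpha_-\sin^2\theta\ge1.\qedhere
\]
\end{proof}

\section{Counting the double points}\label{sec:count}

Let $N_s$ be the set of points of norm $s$ in $\C^2$, or in $X$ if $C\subset X$. It is diffeomorphic to $S^3$ or to $\R P^3$. In the second case we assume, as in Theorem C, that $C$ is cut out on $X$ by one function.

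The link $K_s\subset N_s$ is fibered, and its fiber is the Milnor fiber $\mathcal F$ of $C$ \cite{Mi,Ha}. This surface is connected. Milnor's formula, which also holds for space curves \cite{BG}, gives
\begin{equation}\label{eq:milnor}
\chi(\mathcal F)=\rebr(C,0)+2\imbr(C,0)-2\delta(C,0)=\rebr(C,0)-2\delta_\R.
\end{equation}

\begin{proposition}\label{prop:lower}
For small $s>0$, we have $\dbl(D_s)\ge\delta_\R$.
\end{proposition}

\begin{proof}
Put $d=\dbl(D_s)$. Over the open disk, or over the sphere, the projection $\re$ makes $N_s$ an oriented circle bundle. Conjugation rotates each fiber by $\pi$. By Proposition~\ref{prop:predivide}, a small isotopy of $K_s$ commuting with conjugation splits the multiple points of the shadow into $d$ transverse double points. We make this isotopy, keeping $K_s$ fixed near its real points.

\smallskip
\noindent\emph{A surface over the shadow.}
Choose one component of $K_s$ from each conjugate pair. From the component of each real branch, choose one of the two arcs between its real points. For every point $p$ so chosen, take the positive half of the fiber circle from $p$ to $\overline p$.

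These half circles sweep out an immersed surface $\Sigma$, with an annulus for each pair and a disk for each real branch. At a real point they shrink to that point, and $\Sigma$ is locally half of a smooth surface of revolution. Since conjugation reverses the orientation of $K_s$, we can orient $\Sigma$ so that $\partial\Sigma=K_s$. The source of this immersion has Euler characteristic $\rebr(C,0)$.

The surface meets itself only over the double points of the shadow. There two transverse sheets contain two halves of one circle, with four distinct endpoints. These halves overlap in a single arc, which joins an endpoint of one to an endpoint of the other. Thus $\Sigma$ has $d$ clasps and no other singularities.

We remove each clasp in the usual way, replacing two clasped disks by an oriented annulus with the same boundary. The result is a Seifert surface $\Sigma'$ for $K_s$, without closed components, and
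\[
\chi(\Sigma')=\rebr(C,0)-2d.
\]

\smallskip
\noindent\emph{Comparison with the fiber.}
It is classical that $\chi(\Sigma')\le\chi(\mathcal F)$, and we recall the reason. Since $H_2(N_s;\mathbb Z)=0$, the two surfaces are dual to the same cohomology class of the link exterior. Loops in $\Sigma'$ can be pushed off $\Sigma'$, so $\Sigma'$ lifts to the infinite cyclic cover $\mathcal F\times\R$.

The resulting map $\Sigma'\to\mathcal F$ has degree one from each boundary circle to the corresponding one. As $\mathcal F$ is connected, every component of $\Sigma'$ then has degree one and contains all the boundary circles. So $\Sigma'$ is connected, and its first homology surjects onto that of $\mathcal F$. This proves the inequality, and \eqref{eq:milnor} gives $d\ge\delta_\R$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\lambda>0$ be small and $s^2=\lambda^M$. By Proposition~\ref{prop:predivide}, $D_s$ is a predivide. By Lemmas~\ref{lem:real} and~\ref{lem:upper}, at a point of multiplicity $k\ge2$ of $2D_s$ the curve $C_\lambda$ contains $k$ smooth real branches with distinct tangents. Its delta invariant there is at least $\binom k2$, with equality only if it has no other branch. Proposition~\ref{prop:lower} and Lemma~\ref{lem:upper} now give
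\begin{equation}\label{eq:chain}
\delta_\R\le\dbl(D_s)\le\sum_a\delta(C_\lambda,a)\le\delta_\R.
\end{equation}
All three inequalities are therefore equalities. This proves the formula for $\dbl(D_s)$ and assertion (2). By Lemma~\ref{lem:upper}, $(C_\lambda)$ is a real deformation of $C$.

A smooth real point of $C_\lambda$ has a unique preimage in $\cS_\lambda$, which must be real. The singular points lie on $2D_s$. Thus (1) follows from Lemma~\ref{lem:real}. Assertion (3) was established in Section~\ref{sec:trace}.
\end{proof}

\section{Symmetric morsifications}\label{sec:symmetric}

In this section $C$ is a plane germ preserved by a finite group $G\subset O(2)$. A \emph{mirror} is the fixed line of a reflection in $G$, or its complexification.

\subsection*{The obstruction}

\begin{lemma}\label{lem:obstruction}
Let $C'$ be a fiber, sufficiently close to $C$, of a $G$-invariant real deformation. Assume that its singular points are ordinary real points, and that its normalization consists of a disk for each real branch and an annulus for each conjugate pair.
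\begin{enumerate}
\item If $-\id\in G$, the multiplicity of $C'$ at the origin is the number of branches $B$ of $C$ with $-B=\overline B$.
\item A mirror $L$ is contained in $C'$ if and only if it is a branch of $C$. In that case, all singular points of $C'$ on $L$ are nodes if and only if condition \textup{(b)} of Theorem B holds for $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a mirror $L$ is a branch of $C$, then near $L\cap\partial\B$ the curve $C'$ is a graph over $L$ invariant under the reflection. This graph is $L$ itself, so $C'$ contains $L$. The converse follows by continuity.

An involution $g\in G$ lifts to the normalization, and permutes its boundary circles as it permutes the branches of $C$. It fixes a component pointwise only when that component is its mirror. A nontrivial holomorphic involution of a disk has one fixed point. On an annulus it has two fixed points if it exchanges the ends, and none otherwise. Hence the number of isolated fixed points of $g$ on the normalization is
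\[
k(g)=\#\{B:\ gB=\overline B,\ B\text{ is not the mirror of }g\}.
\]

At an ordinary point fixed by $g$, a local branch is invariant exactly when its tangent is. For $g=-\id$, the fixed points on the normalization thus correspond to all the local branches at the origin. This proves (1).

Let $g$ be a reflection with mirror $L\subset C'$. The other components of the normalization contain $\sum_{B\ne L}(B\cdot L)_0$ points over $L$, including the $k(g)$ isolated fixed points. At a node on $L$, the second branch is invariant. At a point of higher multiplicity some branch is not, since $g$ preserves only two directions. Thus $C'$ has only nodes on $L$ if and only if
\[
\sum_{B\ne L}(B\cdot L)_0=k(g).
\]
Each branch $B\ne L$ contributes at least one to the left side and at most one to the right side. So this equality is condition (b).
\end{proof}

\subsection*{Splitting the multiple points}

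\begin{lemma}\label{lem:lines}
Let $H\subset O(2)$ be a finite group with $-\id\notin H$. Let $\mathcal L$ be a finite $H$-invariant set of lines through the origin, none of which is a mirror of $H$. There are vectors $w_\ell\in\R^2$, with $w_{g\ell}=gw_\ell$ for $g\in H$, such that no three of the lines $\ell+w_\ell$ are concurrent.
\end{lemma}

\begin{proof}
The stabilizer of $\ell$ is trivial or is generated by the reflection with mirror $\ell^\perp$. So we can choose unit normals $n_\ell$ equivariantly. Put $w_\ell=c_\ell n_\ell$, where $c_\ell\in\R$ is constant on each orbit.

Three translated lines are concurrent exactly when their numbers $c_\ell$ satisfy a certain linear relation, all three coefficients of which are nonzero. If the lines are not all in one orbit, one of them is in a different orbit from the other two, and the relation is a nontrivial condition. If they are in one orbit and $c_\ell\ne0$, they are three distinct tangents to a circle, so they are not concurrent. A generic choice of the $c_\ell$ therefore works.
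\end{proof}

\begin{proof}[Proof of Theorem B]
If a $G$-invariant real morsification exists, (LS2) and Lemma~\ref{lem:obstruction} give (a) and (b). Conversely, assume (a) and (b), and consider the $G$-invariant deformation $(C_\lambda)$ of Theorem A.

\smallskip
\noindent\emph{A space of perturbations.}
Consider the real maps $\cS\to\C^2$ that are polynomial of degree at most $2\delta_\R$ on each component, in the coordinates $(u,v)$ or $t$. Let $V$ be the space of their equivariant averages under $G$. It is a finite dimensional real vector space. By interpolation, the values in $\R^2$ of an element of $V$ can be prescribed, in any equivariant way, on any invariant set of at most $2\delta_\R$ real points of one fiber.

\smallskip
\noindent\emph{One fiber.}
Fix a small $\lambda>0$. Let $a$ be a point of multiplicity at least three of $C_\lambda$, and let $H$ be its stabilizer. By Lemma~\ref{lem:obstruction}, $-\id\notin H$, and $a$ lies on no mirror contained in $C_\lambda$. No tangent at $a$ is a mirror of $H$: the corresponding smooth branch would be invariant under the reflection, and hence equal to the mirror.

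Apply Lemma~\ref{lem:lines} to the tangents at one such point in each $G$-orbit, and extend the resulting vectors equivariantly. The singular points of $C_\lambda$ have at most $2\delta_\R$ preimages in total. So some $\Xi\in V$ takes the value $w_\ell$ at the preimage corresponding to each tangent $\ell$.

Consider $\Phi+\sigma\Xi$ for small $\sigma>0$. By transversality, each of the $\delta_\R$ pairs of real points with a common image persists. The crossing of the branches with tangents $\ell,\ell'$ at $a$ moves to
\[
a+\sigma\,a_{\ell\ell'}+O(\sigma^2),
\qquad
\{a_{\ell\ell'}\}=(\ell+w_\ell)\cap(\ell'+w_{\ell'}).
\]
So the $\delta_\R$ crossings become distinct.

\smallskip
\noindent\emph{An analytic family.}
Let $\Omega$ be the set of $(\lambda,\Xi)$ in a small ball of $\R\times V$ such that $\lambda>0$ and the restriction of $\Phi+\Xi$ to the real locus of $\cS_\lambda$ has transverse crossings at $\delta_\R$ distinct points of $\B$. It is a projection of a relatively compact semianalytic set, so it is subanalytic. By the preceding step, $(0,0)$ is in its closure. The curve selection lemma \cite{Hk} gives an analytic arc $(\lambda(\varepsilon),\Xi(\varepsilon))$ starting at $(0,0)$ and lying in $\Omega$ for $\varepsilon>0$.

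Apply Lemma~\ref{lem:upper} to $\Phi'=\Phi+\Xi(\varepsilon)$. Equality holds for small $\varepsilon>0$. We obtain a $G$-invariant real deformation $\{F=0\}$ whose positive fibers have $\delta_\R$ real hyperbolic nodes and no other singular points.

The complex parameters for which some singular point is not a node form a proper analytic subset of the disk. After shrinking the disk, all fibers with $\varepsilon\ne0$ are therefore nodal, with $\delta_\R$ nodes by Lemma~\ref{lem:upper}. By (LS1), this is a real morsification.

\smallskip
\noindent\emph{Invariant equations.}
Suppose that $f$ is $G$-invariant. An invariant function vanishing on a mirror vanishes there to even order. As $f$ is reduced, no mirror is a branch, and (b) is vacuous. Choose $F$ with $F(\cdot,0)=f$. Each $F\circ g$ is $F$ times a unit equal to $1$ on $\varepsilon=0$. So the average of $F$ over $G$ deforms $f$ and defines the same curves.
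\end{proof}

\subsection*{Boundary singularities}

\begin{corollary}\label{cor:boundary}
Let $h\in\R\{x,w\}$, with $h(0)=0$, be an isolated boundary singularity along $w=0$, meaning that $h(x,y^2)$ has an isolated critical point at the origin. Then $h$ has a real deformation $h_\varepsilon$ with the following properties near the origin, for small $\varepsilon>0$. All complex critical points of $h_\varepsilon$ and of $h_\varepsilon|_{w=0}$ are real and nondegenerate, and those of $h_\varepsilon$ lie in the half-plane $w>0$.
\end{corollary}

\begin{proof}
Apply Theorem B to $h(x,y^2)$ and the group generated by $y\mapsto-y$. The resulting morsification has the form $h_\varepsilon(x,y^2)$.

Its critical points on $y=0$ are those of $h_\varepsilon|_{w=0}$. Their nondegeneracy means that $\partial_x^2h_\varepsilon$ and $\partial_wh_\varepsilon$ do not vanish there. Every critical point $(x,w)$ of $h_\varepsilon$ therefore has $w\ne0$. It lifts to critical points $(x,\pm\sqrt w)$ of the morsification, which are real and nondegenerate.
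\end{proof}

\section{Curves on the quadratic cone}\label{sec:cone}

\begin{proof}[Proof of Theorem C]
For $p,p'\in X$ we have $(p+p')\cdot(p+p')=2p\cdot p'$. So $C_\lambda$ lies on the quadric $z\cdot z=2\lambda^M$, which is smooth for $\lambda\ne0$. Sections~\ref{sec:trace} and~\ref{sec:transverse} and Proposition~\ref{prop:lower} include this case. Hence \eqref{eq:chain} holds, and for small $\lambda>0$ the singular points of $C_\lambda$ are ordinary real points with total delta invariant $\delta_\R$.

To split them while staying on the quadric, use the maps $\exp(\Xi)\Phi$. Here $\Xi:\cS\to\mathfrak{so}_3(\C)$ is real and polynomial of degree at most $2\delta_\R$ on each component. Infinitesimal rotations produce every tangent vector of the real sphere. So we can prescribe the initial velocity of each local branch at each multiple point, and choose these velocities so that no three of the translated tangent lines are concurrent.

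As in the proof of Theorem B, the crossings become distinct, and curve selection gives an arc $(\lambda(\varepsilon),\Xi(\varepsilon))$. By Lemma~\ref{lem:upper}, the corresponding curves form a flat deformation of $C$ whose positive fibers have exactly $\delta_\R$ singular points, all real hyperbolic nodes. One of its two equations can be taken to be $z\cdot z=c(\varepsilon)$, with $c=2\lambda(\varepsilon)^M$. Let the other be a real lift $F$ of $f$.

By the L\^e--Greuel formula \cite[Chapter 5]{Lo} and \eqref{eq:milnor}, the number of critical points of $F(\cdot,\varepsilon)$ on the quadric, counted with multiplicity, is
\[
\mu(X,0)+\mu(C,0)=1+(1+2\delta_\R).
\]
The nodes give $\delta_\R$ of them. By Euler's formula, the real curve cuts the sphere into at least $\delta_\R+2$ regions, and each region contains an extremum of $F(\cdot,\varepsilon)$. These points exhaust the count. Hence they are all the critical points, and each is nondegenerate.
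\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
For $\gamma(u)=(u^m,u^n)$ with $m,n$ coprime, the link is the image of a circle $|u|=r$. Its shadow is $(r^m\cos m\theta,\ r^n\cos n\theta)$. This is the Chebyshev divide of \cite{GZ}.
\end{example}

\begin{example}
Let $C$ consist of the branch $(u^2,u^3+iu^4)$ and its conjugate. The trace of the circle $|u|=r$ has a self-tangency \cite[Section 5]{PC}. The two branches are cusps with intersection number $7$, so $\delta_\R=8$. Theorem A replaces the circle by the curve
\[
|u|^4+|u|^6\,|1+iu|^2=s^2,
\]
whose trace is a predivide with $\dbl=8$.
\end{example}

\begin{example}
Let $f=(y^2+x^4)(y^2+2x^4)$, so that $\delta_\R=10$. The shadow consists of two figure eights, with four nodes and an ordinary quadruple point at the origin. All four branches satisfy $-B=\overline B$. By Theorem B, the function $f$ has a real morsification that is even in $x$, and another that is even in $y$. It has none that is even in both.
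\end{example}

\end{document}
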